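\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ve}{\varepsilon}
\newcommand{\inn}[1]{\left\langle #1\right\rangle}

\title{The $p$-Adic Littlewood Conjecture Fails\\ with a Single Shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We disprove, for every prime $p$, the conjecture of Bugeaud, Drmota and de Mathan that
\[
\forall\alpha\in\RR,\ \forall\kappa\in\ZZ_p,\qquad
\liminf_{q\to+\infty}q\inn{q\alpha}|q+\kappa|_p=0 .
\]
The counterexample is explicit: $\alpha=\sum_k p^{-2^k}$, and $\kappa=\sum_n\rho_np^n$ with $(\rho_n)$ the Rudin--Shapiro sequence. For this $\alpha$ and uncountably many others we determine all exceptional shifts $\kappa$. They form a set of full Hausdorff dimension. We also disprove the version with a real shift, conjectured by Chow and Jones. In contrast, with two primes the fully inhomogeneous conjecture holds for every irrational number and all shifts.
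\end{abstract}

\section{Introduction}

The central problem of multiplicative Diophantine approximation is the Littlewood Conjecture. With $\inn{\cdot}$ the distance to $\ZZ$, it predicts that
\[
\liminf_{q\to+\infty}q\inn{q\alpha}\inn{q\beta}=0
\]
for all $\alpha,\beta\in\RR$. By the theorem of Einsiedler, Katok and Lindenstrauss \cite{EKL}, the possible exceptions form a set of Hausdorff dimension zero. Cassels \cite{Cas59} raised the inhomogeneous question of whether some pair $(\alpha,\beta)$ satisfies
\begin{equation}\label{eq:cassels}
\liminf_{|q|\to\infty}|q|\inn{q\alpha+\delta}\inn{q\beta+\delta'}=0
\qquad\text{for all }\delta,\delta'\in\RR ,
\end{equation}
and Shapira \cite{Shapira} proved that almost every pair does. Very recently Moshchevitin \cite{Mosh} answered a question from \cite{Bugeaud} by showing that \eqref{eq:cassels} can fail when $1,\alpha,\beta$ are linearly independent over $\mathbb{Q}$. In his example $\alpha$ and $\beta$ are Liouville numbers, and both factors are shifted.

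The $p$-adic Littlewood Conjecture of de Mathan and Teuli\'e \cite{dMT} states that
\begin{equation}\label{eq:plc}
\liminf_{q\to+\infty}q\inn{q\alpha}|q|_p=0
\end{equation}
for every prime $p$ and every $\alpha\in\RR$. It is known for quadratic irrationals \cite{dMT}, outside a set of Hausdorff dimension zero \cite{EK}, and under various hypotheses on the complexity of the continued fraction of $\alpha$ \cite{BBEK}. Two inhomogeneous strengthenings have been proposed. The first is due to Bugeaud, Drmota and de Mathan \cite{BDM} (see also \cite[(1.4)]{AGVY}). It shifts only the $p$-adic factor:
\begin{equation}\label{eq:bdm}
\liminf_{q\to+\infty}q\inn{q\alpha}|q+\kappa|_p=0
\qquad\text{for all }\alpha\in\RR,\ \kappa\in\ZZ_p .
\end{equation}
The second is due to Chow and Jones \cite[Conjecture 1.6]{CJ}. It allows a real shift, and asserts in particular that
\begin{equation}\label{eq:cj}
\liminf_{q\to+\infty}q\inn{q\alpha+\delta}|q|_p=0
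\qquad\text{for all }\alpha\in\RR\setminus\mathbb{Q},\ \delta\in\RR .
\end{equation}

Strong evidence for both conjectures comes from the work of Aka, Gorodnik, Vishe and Yifrach \cite[Theorem 1.1]{AGVY}. They proved that almost every $\alpha$, and every quadratic irrational $\alpha$, satisfies the \emph{fully inhomogeneous $p$-adic Littlewood Conjecture}
\begin{equation}\label{eq:full}
\liminf_{|q|\to\infty}|q|\inn{q\alpha+\delta}|q+\kappa|_p=0
\qquad\text{for all }\delta\in\RR,\ \kappa\in\ZZ_p .
\end{equation}
This leaves the question of whether \eqref{eq:full} holds for every irrational $\alpha$. The case $\delta=0$ is the one closest to \eqref{eq:plc}. Since $|q+\kappa|_p\le1$, a counterexample to \eqref{eq:bdm} has to be badly approximable, just as a counterexample to \eqref{eq:plc} would be. Constructions with Liouville numbers therefore cannot reach it.

Our main result is that \eqref{eq:bdm} and \eqref{eq:cj} are both false, for every prime. Recall that the Rudin--Shapiro sequence is $\rho_n=(-1)^{e(n)}$, where $e(n)$ counts the possibly overlapping occurrences of $11$ in the binary expansion of $n$.

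\begin{theorem}\label{thm:main}
Let $p$ be a prime.
\begin{enumerate}
\item[(a)] Let
\[
\alpha=\sum_{k\ge0}p^{-2^k}\in\RR,\qquad \kappa=\sum_{n\ge0}\rho_n\,p^n\in\ZZ_p .
\]
Then $|q|\inn{q\alpha}|q+\kappa|_p\ge p^{-37}$ for every integer $q\ne0$.
\item[(b)] Let
\[
\beta=\sum_{k\ge1}p^{-\lfloor k(5+\sqrt5)/2\rfloor},\qquad \delta=\frac1{p^5-1}.
\]
Then $\beta$ is irrational, and $|q|\inn{q\beta+\delta}|q|_p\ge p^{-14}$ for every integer $q\neq0$.
\end{enumerate}
\end{theorem}

In particular, \eqref{eq:full} does not hold for all badly approximable numbers. Part (a) is an instance of a complete description of the exceptional shifts for an uncountable family of real numbers. For $x\in\ZZ_p$ and $m\geq 0$ we put $\inn{x}_m:=\inn{a/p^m}$, where $a$ is any integer congruent to $x$ modulo $p^m$.

\begin{theorem}\label{thm:shifts}
Let $\ve_0,\ve_1,\ldots\in\{\pm1\}$, and set
\begin{equation}\label{eq:family}
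\alpha=\sum_{k\ge0}\ve_k\,p^{-2^k},\qquad r_j=\sum_{k=0}^{j}\ve_k\,p^{2^j-2^k}.
\end{equation}
For $\kappa\in\ZZ_p$ the following are equivalent:
\begin{enumerate}
\item[(i)] $\liminf_{q\to+\infty}q\inn{q\alpha}|q+\kappa|_p>0$;
\item[(ii)] $\inf_{q\ne0}|q|\inn{q\alpha}|q+\kappa|_p>0$;
\item[(iii)] there are $c>0$ and an integer $m_0\ge1$ such that $\inn{\kappa r_j}_m\ge c$ whenever $m_0\le m\le 2^j$.
\end{enumerate}
The set of such $\kappa$ has full Hausdorff dimension in $\ZZ_p$. It has Haar measure zero and contains no rational number.
\end{theorem}

Condition (iii) says that, among the first $2^j$ digits of $\kappa r_j$, the runs of the digit $0$ and of the digit $p-1$ have length bounded independently of $j$.

These failures are special to the case of one prime. Einsiedler and Kleinbock \cite{EK} deduced from Furstenberg's theorem that the homogeneous problem with two primes has no exceptions. Combining the same idea with \cite{AGVY} gives the fully inhomogeneous statement.

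\begin{theorem}\label{thm:two}
Let $p\ne\ell$ be primes. For every irrational $\alpha$ and all $\delta\in\RR$, $\kappa\in\ZZ_p$ and $\lambda\in\ZZ_\ell$,
\[
\liminf_{|q|\to\infty}|q|\inn{q\alpha+\delta}|q+\kappa|_p\,|q+\lambda|_\ell=0 .
\]
\end{theorem}

Irrationality is necessary here, as $\alpha=a/b$, $\delta=1/(2b)$, $\kappa=\lambda=0$ shows. Our results do not decide the homogeneous conjecture \eqref{eq:plc}, and we do not know whether \eqref{eq:bdm} can fail for a rational $\kappa$.

\subsection{Organisation of the paper}

Section \ref{sec:notation} fixes notation. In Section \ref{sec:transfer} we reduce the problem to finding, for every $m$, a chain of rational approximations to $p^m\alpha$ whose pairings with the shift stay away from the integers. In general this imposes infinitely many conditions for each $m$. The main point of the paper is in Section \ref{sec:fold}: for the numbers \eqref{eq:family}, the numerators in the whole chain lie in only three residue classes modulo $p^m$. So just three conditions on $\kappa$ remain for each $m$, and Theorem \ref{thm:shifts} follows in Section \ref{sec:shifts}. The two parts of Theorem \ref{thm:main} are proved in Sections \ref{sec:padic} and \ref{sec:real}, and Theorem \ref{thm:two} in Section \ref{sec:two}. Only that last section uses results from dynamics.

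\section{Notation}\label{sec:notation}

We fix a prime $p$. Hausdorff dimension in $\ZZ_p$ refers to the metric $|x-y|_p$, so that $\ZZ_p$ has dimension one. The quantity $\inn{x}_m$ depends only on $\pm x$ modulo $p^m$, and for $k\ge0$ it satisfies
\begin{equation}\label{eq:rules}
\inn{p^kx}_{m+k}=\inn{x}_m,\qquad \inn{x}_{m+k}\ge p^{-k}\inn{x}_m .
\end{equation}
The inequality follows from $\inn{p^ky}\le p^k\inn{y}$ for real $y$.

Let $\theta\in\RR$ and $C\ge1$. A \emph{$C$-chain for $\theta$} is a sequence $(Q_i,R_i)_{i\ge0}$ in $\ZZ^2$ such that $(Q_0,R_0)=(0,1)$, $Q_i\theta-R_i\to0$, and
\[
|Q_{i+1}|\cdot|Q_i\theta-R_i|\le C\qquad\text{for all }i\ge0 .
\]
Given shifts $\delta\in\RR$ and $\kappa\in\ZZ_p$, we define the \emph{pairing at level $m$} of $(Q,R)\in\ZZ^2$ by
\[
\pi_m(Q,R):=\inn{Q\delta-\frac{aR}{p^m}},\qquad\text{where }a\in\ZZ,\ a\equiv\kappa \pmod{p^m}.
\]
It equals $\inn{\kappa R}_m$ when $\delta=0$, and $\inn{Q\delta}$ when $\kappa=0$.

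Finally, we write $T_j:=p^{2^j}$. The integers $r_j$ of \eqref{eq:family} satisfy $r_0=\ve_0$ and
\begin{equation}\label{eq:rj}
r_{j+1}=T_jr_j+\ve_{j+1},\qquad
T_j\alpha=r_j+\sum_{k\ge1}\ve_{j+k}\,T_j^{\,1-2^k}.
\end{equation}
In particular, $p\nmid r_j$.

\section{A $p$-adic transference principle}\label{sec:transfer}

The next proposition adapts the classical transference argument of Khintchine (see \cite[Ch.~V]{Cas57}) to the progression $q\equiv-\kappa\pmod{p^m}$.

\begin{proposition}\label{prop:transfer}
Let $\alpha,\delta\in\RR$, $\kappa\in\ZZ_p$ and $m\ge0$.
\begin{enumerate}
\item[(a)] Suppose that $p^m\alpha$ has a $C$-chain with $\pi_m(Q_i,R_i)\ge c>0$ for all $i\ge1$. Then every integer $q\equiv-\kappa\pmod{p^m}$ with $|q|\ge cp^m$ satisfies
\[
|q|\inn{q\alpha+\delta}\,p^{-m}\ge\frac{c^2}{4C}.
\]
\item[(b)] Suppose that $Q\ge1$ and $R$ are coprime integers with $Q\,|Qp^m\alpha-R|\le\eta$ and $\pi_m(Q,R)\le\eta$. Then there is an integer $q\ge p^m$ with
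\[
q\inn{q\alpha+\delta}|q+\kappa|_p\le6\eta .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Put $N=p^m$ and $\theta=N\alpha$. For all integers $q,r,Q,R$,
\begin{equation}\label{eq:identity}
Q(q\alpha+\delta-r)=\frac qN\,(Q\theta-R)+\Big(Q\delta+\frac{qR}N-Qr\Big).
\end{equation}
If $q\equiv-\kappa\pmod N$, the last bracket is at distance $\pi_m(Q,R)$ from $\ZZ$.

For (a), put $y=|q|/N\ge c$ and $e_i=|Q_i\theta-R_i|$. Let $i$ be the least index with $ye_i\le c/2$. Since $e_0=1$, we have $i\ge1$. By minimality,
\[
|Q_i|\le C/e_{i-1}<2Cy/c .
\]
Take $r$ nearest to $q\alpha+\delta$ in \eqref{eq:identity}. This gives $c\le|Q_i|\inn{q\alpha+\delta}+c/2$. Hence $y\inn{q\alpha+\delta}\ge c^2/(4C)$.

For (b), choose $q_0\in[N,2N)$ with $q_0\equiv-\kappa\pmod N$, and let $n$ be an integer nearest to $Q\delta+q_0R/N$. As $Q$ and $R$ are coprime, there are integers $t\in[0,Q)$ and $r$ with $n+tR=Qr$. Put $q=q_0+tN$, so that $N\le q\le2QN$. The first term on the right of \eqref{eq:identity} is at most $2\eta$ in absolute value, and the second is at most $\eta$. Thus $\inn{q\alpha+\delta}\le3\eta/Q$. Since $|q+\kappa|_p\le1/N$, the claim follows.
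\end{proof}

\section{Folded continued fractions}\label{sec:fold}

In this section $\alpha$ and $r_j$ are as in \eqref{eq:family}. The first lemma is classical. It rests on the folding lemma of Mend\`es France \cite{MF}, in the form used by van der Poorten and Shallit \cite{vdPS}. The fact that $\sum_k p^{-2^k}$ has bounded partial quotients is due to Shallit \cite{Shallit} and, independently, Kmo\v{s}ek. We include a proof of the exact statement that we need.

\begin{lemma}\label{lem:fold}
Let $T\ge4$ be an integer, and let $g=\sum_{k\ge1}\eta_kT^{1-2^k}$ with $\eta_k\in\{\pm1\}$. There are vectors $(A_n,B_n)\in\ZZ^2$, $n\ge-1$, with $(A_{-1},B_{-1})=(0,1)$ and $(A_0,B_0)=(1,0)$, such that the following hold for $D_n:=A_ng-B_n$ and all $n\geq-1$.
\begin{enumerate}
\item[(a)] Modulo $T$, the vector $(A_n,B_n)$ is $(1,0)$ for even $n$ and $(0,1)$ for odd $n$.
\item[(b)] $|A_{n+1}|\ge3|A_n|$, \ $|D_{n+1}|\le|D_n|$, \ and \ $\frac12\le|A_{n+1}D_n|\le2$.
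\end{enumerate}
Moreover, $|q|\inn{qg}\ge1/(2T+2)$ for every integer $q\ne0$.
\end{lemma}

\begin{proof}
Given integers $a_1,a_2,\ldots$, define
\[
(A_n,B_n)=a_n(A_{n-1},B_{n-1})+(A_{n-2},B_{n-2}).
\]
Then
\[
M_n:=\begin{pmatrix}a_1&1\\1&0\end{pmatrix}\cdots\begin{pmatrix}a_n&1\\1&0\end{pmatrix}
=\begin{pmatrix}A_n&A_{n-1}\\B_n&B_{n-1}\end{pmatrix},\qquad\det M_n=(-1)^n .
\]
Let $J=\operatorname{diag}(1,-1)$. The product attached to the word $-a_n,\ldots,-a_1$ is $(-1)^nJM_n^{t}J$, and its first column is $(-1)^n(A_n,-A_{n-1})^t$. Hence the folded word $a_1,\ldots,a_n,x,-a_n,\ldots,-a_1$ has
\begin{equation}\label{eq:folding}
(A_{2n+1},B_{2n+1})=(-1)^n\big(xA_n^2,\ xA_nB_n+(-1)^n\big).
\end{equation}
Start with $a_1=\eta_1T$. For $k=1,2,\ldots$, fold the word of length $2^k-1$ using $x=-\eta_{k+1}T$. This defines an infinite sequence with every $a_n=\pm T$, and (a) follows. By \eqref{eq:folding} and induction, for $n=2^k-1$ we have $|A_n|=T^{2^k-1}$, and $B_n/A_n$ is the $k$-th partial sum of $g$.

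Induction also gives $(T-1)|A_n|\le|A_{n+1}|\le(T+1)|A_n|$ for $n\ge0$. The differences
\[
\frac{B_{n+1}}{A_{n+1}}-\frac{B_n}{A_n}=\pm\frac1{A_nA_{n+1}}
\]
therefore shrink by a factor of at least $9$ at each step. So $B_n/A_n\to g$, and $\frac78\le|A_{n+1}D_n|\le\frac98$ for $n\ge0$. The same bounds hold for $n=-1$, since $A_0D_{-1}=-1$. This implies (b).

Finally, let $q\ne0$ and $r$ be integers, and let $n$ be least with $|qD_n|\le\frac12$. Then $n\ge0$ and $|A_n|\le2/|D_{n-1}|<4|q|$. Consider the integer
\[
qB_n-rA_n=A_n(qg-r)-qD_n .
\]
If it is non-zero, then $|qg-r|\ge1/(2|A_n|)>1/(8|q|)$. If it is zero, then $(q,r)$ is an integer multiple of the primitive vector $(A_n,B_n)$. In that case $|q|\,|qg-r|\ge|A_nD_n|\ge1/(2T+2)$.
\end{proof}

Apply the last assertion with $T=T_1=p^2$ and $g=T_1\alpha-r_1$. Since $\inn{qg}\le p^2\inn{q\alpha}$, we obtain
\begin{equation}\label{eq:bad}
|q|\inn{q\alpha}\ge\frac1{2p^2(p^2+1)}\ge p^{-6}\qquad(q\ne0).
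\end{equation}

We now treat all the multiples $p^m\alpha$. A related regularity is known for the shifted Hankel determinants of the power series $\sum_k x^{2^k}$; see Cigler \cite{Cigler}. What we need is information on the numerators modulo $p^m$.

\begin{proposition}\label{prop:chain}
Let $j\ge1$ and $2^{j-1}<m\le2^j$. Then $p^m\alpha$ has a $4$-chain $(Q_i,R_i)_{i\geq0}$ in which every $R_i$ is congruent modulo $p^m$ to one of
\[
1,\qquad r_j,\qquad p^{\,m-2^{j-1}}r_{j-1}.
\]
\end{proposition}

\begin{proof}
Put $T=T_j$ and $s=T/p^m$. Then $s$ is an integer dividing $T_{j-1}$. By \eqref{eq:rj}, Lemma \ref{lem:fold} applies to $g=T\alpha-r_j$. Consider the linear form
\[
E(Q,R):=Qp^m\alpha-R=Q\,\frac{r_j+g}{s}-R
\]
and the integer vectors
\[
v_n:=(sA_n,\ r_jA_n+B_n),\qquad n\ge-1 .
\]
We have $v_{-1}=(0,1)$ and $E(v_n)=D_n$. By Lemma \ref{lem:fold}(a), the second coordinate of $v_n$ is congruent modulo $T$ to $r_j$ for even $n$, and to $1$ for odd $n$.

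The $v_n$ alone give a chain whose constant is of order $s$, so we insert one more vector between $v_n$ and $v_{n+1}$. Let $e$ and $o$ be the even and the odd element of $\{n,n+1\}$, and set
\[
w_n:=\frac1s\,(v_e-\ve_jv_o).
\]
The first coordinate of $w_n$ is the integer $A_e-\ve_jA_o$. The second coordinate of $v_e-\ve_jv_o$ is congruent modulo $T$ to $r_j-\ve_j=T_{j-1}r_{j-1}$, so it is divisible by $s$. Hence $w_n\in\ZZ^2$. Modulo $T/s=p^m$, its second coordinate is congruent to
\[
\frac{T_{j-1}}{s}\,r_{j-1}=p^{\,m-2^{j-1}}r_{j-1}.
\]

It remains to check that $v_{-1},w_{-1},v_0,w_0,v_1,\ldots$ is a $4$-chain. By Lemma \ref{lem:fold}(b),
\[
|A_e-\ve_jA_o|\le2|A_{n+1}|,\qquad |E(w_n)|\le2|D_n|/s,\qquad D_n\to0 .
\]
For the step from $v_n$ to $w_n$, the product in the definition of a chain is at most $2|A_{n+1}|\cdot|D_n|\le4$. For the step from $w_n$ to $v_{n+1}$ it is at most $s|A_{n+1}|\cdot2|D_n|/s\le4$.
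\end{proof}

\section{Exceptional shifts in $\ZZ_p$}\label{sec:shifts}

In this section we prove Theorem \ref{thm:shifts}, so $\delta=0$ throughout. We start with a quantitative form of the implication (iii)$\Rightarrow$(ii).

\begin{proposition}\label{prop:lower}
Suppose that $\inn{\kappa r_j}_m\ge c>0$ whenever $m_0\le m\le2^j$, where $m_0\geq1$ is an integer. Then
\[
|q|\inn{q\alpha}|q+\kappa|_p\ge\min\big\{c^2/16,\ p^{-2m_0-5}\big\}\qquad(q\ne0).
\]
\end{proposition}

\begin{proof}
Since $r_{j+1}\equiv\pm1\pmod{T_j}$, taking $j$ large shows that
\begin{equation}\label{eq:kappa}
\inn{\kappa}_m\ge c\qquad\text{for all }m\ge m_0 .
\end{equation}
In particular $\kappa\notin\ZZ$, so $|q+\kappa|_p=p^{-m}$ for some $m\ge0$. If $m<2m_0$, the claim follows from \eqref{eq:bad}.

Let $m\ge2m_0$, and choose $j\ge1$ with $2^{j-1}<m\le2^j$. Then $2^{j-1}\ge m_0$. By \eqref{eq:rules}, the pairing $\pi_m$ takes only the values
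\[
\inn{\kappa}_m,\qquad\inn{\kappa r_j}_m,\qquad\inn{\kappa r_{j-1}}_{2^{j-1}}
\]
on the chain of Proposition \ref{prop:chain}. All three are at least $c$. Also $|q|\ge p^m\inn{\kappa}_m\ge cp^m$, because $q\equiv-\kappa\pmod{p^m}$. Proposition \ref{prop:transfer}(a) with $C=4$ gives the bound $c^2/16$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shifts}]
We have just shown that (iii) implies (ii), and clearly (ii) implies (i). Suppose that (iii) fails. Then there is a sequence of pairs $(m,j)$ with $m\le2^j$, along which $m\to\infty$ and $\inn{\kappa r_j}_m\to0$. The integers $Q=T_j/p^m$ and $R=r_j$ are coprime, and \eqref{eq:rj} gives
\[
Q\,|Qp^m\alpha-R|=Q\,|T_j\alpha-r_j|\le2Q/T_j=2p^{-m}.
\]
By Proposition \ref{prop:transfer}(b), condition (i) fails. The three conditions are thus equivalent. Let $\mathcal K$ be the set of $\kappa$ that satisfy them.

\emph{Dimension.} Fix an integer $L\ge3$, and let $j(m)$ be the least $j$ with $m\le2^j$. Let $\mathcal K_L$ be the set of $\kappa\in\ZZ_p$ such that
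\begin{equation}\label{eq:KL}
\inn{\kappa}_m\ge p^{-L}\quad\text{and}\quad\inn{\kappa r_{j(m)}}_m\ge p^{-L}
\end{equation}
for every positive multiple $m$ of $L$. If $j>j(m)$, then $r_j\equiv\pm1\pmod{p^m}$. So for $\kappa\in\mathcal K_L$ and such $m$, we have $\inn{\kappa r_j}_m\ge p^{-L}$ whenever $m\le2^j$. By \eqref{eq:rules}, condition (iii) holds with $m_0=L$ and $c=p^{-2L}$. Hence $\mathcal K_L\subset\mathcal K$.

Let $r$ be an integer prime to $p$. As $a$ runs over the $p^L$ lifts modulo $p^m$ of a class modulo $p^{m-L}$, the point $ar/p^m$ runs once over a coset of $p^{-L}\ZZ/\ZZ$ in $\RR/\ZZ$. At most two points of this coset are at distance less than $p^{-L}$ from $0$. So at least $p^L-4$ of the lifts satisfy \eqref{eq:KL}. Keep exactly $p^L-4$ lifts at each stage, and divide the mass equally among them. The resulting probability measure on $\mathcal K_L$ gives mass at most $(p^L-4)^{-n}$ to each class modulo $p^{nL}$. By the mass distribution principle,
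\[
\dim\mathcal K\ge\frac{\log(p^L-4)}{\log p^L},
\]
and the right side tends to $1$ as $L\to\infty$.

\emph{Measure.} By \eqref{eq:kappa}, the runs of zeros in the digits of any $\kappa\in\mathcal K$ have bounded length. Hence $\mathcal K$ is a null set.

\emph{Rational shifts.} Let $\kappa=a/d$ with $d\ge1$ and $p\nmid d$. The residues $r_jT_j^{-1}$ modulo $d$ take some value infinitely often. Let $i<j$ be two indices with this value. The integer
\[
h:=r_j-r_i\,T_j/T_i=T_j\sum_{i<k\le j}\ve_k/T_k
\]
is divisible by $d$, and $|h|\le2T_j/T_i^2$. Put $m=2^j-2^i\ge2^i$. Then $\kappa r_j$ is congruent modulo $p^m=T_j/T_i$ to the integer $ah/d$, so $\inn{\kappa r_j}_m\le2|a|/T_i$. As $i$ can be arbitrarily large, (iii) fails.
\end{proof}

\section{Proof of the main theorem: $p$-adic shift}\label{sec:padic}

In this section all $\ve_k$ equal $1$, and $\kappa=\sum_n\rho_np^n$. We show that multiplication by $r_j$ essentially reproduces the Rudin--Shapiro sequence in the first $2^j$ places.

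\begin{lemma}\label{lem:RS}
For each $j\ge1$ there are integers $s_0,\ldots,s_{2^j-1}$ such that
\[
\kappa r_j\equiv\sum_{n<2^j}s_np^n\pmod{T_j},
\]
and the word $s_0s_1\cdots s_{2^j-1}$ consists of consecutive blocks of lengths $2^{j-1},2^{j-2},\ldots,1$ and a final block of length $1$. Each block is an initial segment of $(\rho_n)$ or of $(2\rho_n)$.
\end{lemma}

\begin{proof}
Consider the Shapiro polynomials $U_j=\sum_{n<2^j}\rho_nx^n$ and $V_j=\sum_{n<2^j}\rho_{2^j+n}x^n$. By the definition of $\rho$, the term $\rho_{2^{j+1}+n}$ equals $\rho_n$ for $n<2^j$, and equals $-\rho_n$ for $2^j\le n<2^{j+1}$. This gives the usual recurrences
\[
U_{j+1}=U_j+x^{2^j}V_j,\qquad V_{j+1}=U_j-x^{2^j}V_j .
\]
Define polynomials $S_j$ of degree less than $2^j$ by
\[
S_0=1,\qquad S_{j+1}=U_j+x^{2^j}(V_j+S_j).
\]
We claim that $\kappa r_j\equiv S_j(p)\pmod{T_j}$. This is clear for $j=0$. If it holds for $j$, then by \eqref{eq:rj},
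\[
\kappa r_{j+1}=\kappa+T_j\,\kappa r_j\equiv U_{j+1}(p)+T_jS_j(p)=S_{j+1}(p)\pmod{T_j^2},
\]
which proves the claim. In the sum $V_{j+1}+S_{j+1}$ the terms involving $V_j$ cancel, leaving $2U_j+x^{2^j}S_j$. Therefore
\[
S_{j+2}=U_{j+1}+2x^{2^{j+1}}U_j+x^{3\cdot2^j}S_j .
\]
The three summands occupy disjoint consecutive ranges of exponents. Since $S_0=1$ and $S_1=1+2x$, the lemma follows by induction, with $s_n$ the coefficients of $S_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Let $j\ge4$, and let $s_n$ be as in Lemma \ref{lem:RS}. Suppose first that $m$ is a multiple of $8$ with $8\le m\le2^j-8$. The blocks of length at least $8$ cover the positions $0,\ldots,2^j-9$, and they start at multiples of $8$. Hence there are $a\in\{1,2\}$ and an integer $t\ge1$ such that
\[
s_{m-i}=a\,c_i,\qquad c_i:=\rho_{8t-i}\qquad(1\le i\le8).
\]
Put $y=\sum_{i=1}^8c_ip^{-i}$. Since $|s_n|\le2$ for all $n$,
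\begin{equation}\label{eq:top}
\inn{\kappa r_j}_m=\Big\langle\sum_{i=1}^ms_{m-i}p^{-i}\Big\rangle\ge\inn{ay}-2p^{-8}.
\end{equation}
The definition of $\rho$ gives $\rho_{4n+3}=-\rho_{4n+2}$, so $c_1=-c_2$ and $c_5=-c_6$. Thus
\[
|c_1p^{-1}+c_2p^{-2}|=(p-1)p^{-2},\qquad
\Big|\sum_{i=3}^8c_ip^{-i}\Big|\le\sum_{i\ge3}p^{-i}-2p^{-6}\le p^{-2}-2p^{-6}.
\]
It follows that $2p^{-6}\le|y|\le\frac12-2p^{-6}$. So $\inn{ay}\ge2p^{-6}$ for both values of $a$, and \eqref{eq:top} yields $\inn{\kappa r_j}_m\ge p^{-6}$.

Now let $m$ be any integer with $16\le m\le2^j$. Let $m'$ be the multiple of $8$ with $m-8\le m'<m$. Then $8\le m'\le2^j-8$, and by \eqref{eq:rules},
\[
\inn{\kappa r_j}_m\ge p^{-8}\inn{\kappa r_j}_{m'}\ge p^{-14}.
\]
Proposition \ref{prop:lower} applies with $m_0=16$ and $c=p^{-14}$. It gives the lower bound $\min\{p^{-28}/16,\ p^{-37}\}=p^{-37}$.
\end{proof}

\section{Proof of the main theorem: real shift}\label{sec:real}

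When $\kappa=0$ the pairing depends on the denominators in a chain, so these are what we must control. The digits of $\beta$ form a Sturmian word of slope
\[
\omega:=\frac2{5+\sqrt5}=[0;3,1,1,1,\ldots].
\]
As in the work of Ferenczi and Mauduit \cite{FM}, repetitions in this word give rational approximations. The slope is chosen so that no convergent or intermediate fraction of $\omega$ has denominator divisible by $5$. Numbers with this property were studied by Blackman \cite{Blackman} under the name of infinite loops. The next lemma is a case of the three distance theorem \cite{Sos}.

\begin{lemma}\label{lem:gaps}
Let $M\ge2$ and $x\in\RR/\ZZ$. If $x+i\omega$ and $x+i'\omega$ are neighbours on the circle among the points $x,x+\omega,\ldots,x+M\omega$, then $5\nmid i-i'$.
\end{lemma}

\begin{proof}
Let $a/u<\omega<b/v$ be consecutive Farey fractions of order $M$. Then $bu-av=1$ and $\max\{u,v\}\le M<u+v$. Define a permutation $\sigma$ of $\{0,\ldots,M\}$ by
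\[
\sigma(i)=\begin{cases}
i+u,& i\le M-u,\\
i+u-v,& M-u<i<v,\\
i-v,& i\ge v.
\end{cases}
\]
Put $\xi=uω-a$ and $\xi'=b-v\omega$, which are both positive. In the three cases, $x+\sigma(i)\omega$ is obtained by moving $x+i\omega$ forwards by $\xi$, by $\xi+\xi'$ and by $\xi'$ respectively. These displacements add up to $v\xi+u\xi'=1$. Along each cycle of $\sigma$ they add up to a positive integer. So $\sigma$ is a single cycle that winds once around the circle, and it sends each point to the next one. Consequently $|i-i'|\in\{u,v,|u-v|\}$.

For $M=2$ we have $\{u,v\}=\{1,2\}$. For $M\ge3$ the two Farey fractions are consecutive convergents of $\omega$, and these have denominators $1,3,4,7,11,\ldots$. In all cases $u$ and $v$ are, in some order, consecutive terms of the Lucas sequence $2,1,3,4,7,\ldots$. Modulo $5$ this sequence repeats the pattern $2,1,3,4$. Hence none of $u$, $v$, $u-v$ is divisible by $5$.
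\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Let $\chi$ be the indicator function of the arc $[-\omega,0)$ in $\RR/\ZZ$, and set
\[
f(x)=\sum_{n\ge1}\chi(x+n\omega)\,p^{-n}.
\]
For $n\ge1$ we have $\chi(n\omega)=1$ exactly when $n=\lfloor k/\omega\rfloor$ for some $k\ge1$. So $\beta=f(0)$, and $p^i\beta\equiv f(i\omega)\pmod1$ for all $i\ge0$. The digit $1$ occurs in $\beta$ with the irrational frequency $\omega$, so $\beta$ is irrational.

Fix $m\ge0$ and let $n\ge1$. The points $-\omega,\ldots,-(n+1)\omega$ cut the circle into $n+1$ half-open arcs. On each arc the first $n$ terms of the series for $f$ are constant, so $f$ varies by at most $p^{-n}$ there. One of the arcs contains two of the $n+2$ points $(m+i)\omega$, $0\le i\le n+1$. It then contains two that are neighbours, say with indices $i<i'$. Put
\[
Q_n=p^{i'}-p^i<p^{n+1}.
\]
There is an integer $R_n$ with $|Q_np^m\beta-R_n|\le p^{-n}$. Together with $(Q_0,R_0)=(0,1)$, these vectors form a $p^2$-chain for $p^m\beta$.

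The order of $p$ modulo $p^5-1$ is $5$, and $5\nmid i'-i$ by Lemma \ref{lem:gaps}. So $p^5-1$ does not divide $Q_n$, and $\pi_m(Q_n,R_n)=\inn{Q_n\delta}\ge\delta$ for all $n\ge1$.

Now let $q\ne0$, and define $m$ by $|q|_p=p^{-m}$. Then $|q|\ge p^m\geq\delta p^m$. Proposition \ref{prop:transfer}(a), with $\kappa=0$, $c=\delta$ and $C=p^2$, gives
\[
|q|\inn{q\beta+\delta}|q|_p\ge\frac{\delta^2}{4p^2}\ge p^{-14}.\qedhere
\]
\end{proof}

\section{The case of two primes}\label{sec:two}

We use two known results. The first is that \eqref{eq:full} holds for at least one real number $\alpha_0$ \cite[Theorem 1.1]{AGVY}. The second is Furstenberg's theorem \cite[Theorem IV.1]{Furstenberg}: for distinct primes $p,\ell$ and irrational $\alpha$, the set $\{p^a\ell^b\alpha:a,b\ge0\}$ is dense in $\RR/\ZZ$.

\begin{proof}[Proof of Theorem \ref{thm:two}]
Fix $\eta>0$. Let $W$ be the set of triples $(\theta,\delta',\kappa')\in(\RR/\ZZ)^2\times\ZZ_p$ for which some integer $t$ with $|t|\ge2$ satisfies
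\begin{equation}\label{eq:t}
|t|\inn{t\theta+\delta'}|t+\kappa'|_p<\eta .
\end{equation}
The set $W$ is open, and it contains the compact set $\{\alpha_0\}\times(\RR/\ZZ)\times\ZZ_p$. It therefore contains $I\times(\RR/\ZZ)\times\ZZ_p$ for some open arc $I$ around $\alpha_0$. By Furstenberg's theorem there are arbitrarily large $N=p^a\ell^b$ with $N\alpha\in I$.

For such an $N$, choose an integer $q_0\in[0,N)$ with $q_0\equiv-\kappa\pmod{p^a}$ and $q_0\equiv-\lambda\pmod{\ell^b}$. Take $t$ with $|t|\geq2$ satisfying \eqref{eq:t} for
\[
\theta=N\alpha,\qquad\delta'=q_0\alpha+\delta,\qquad\kappa'=(q_0+\kappa)/N\in\ZZ_p,
\]
and put $q=q_0+tN$. Then $N\le|q|\le2|t|N$, and
\[
\inn{q\alpha+\delta}=\inn{t\theta+\delta'},\qquad
|q+\kappa|_p=p^{-a}|t+\kappa'|_p,\qquad
|q+\lambda|_\ell\le\ell^{-b}.
\]
Hence $|q|\inn{q\alpha+\delta}|q+\kappa|_p\,|q+\lambda|_\ell<2\eta$. Since $N$ can be arbitrarily large and $\eta$ is arbitrary, the theorem follows.
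\end{proof}

\begin{thebibliography}{99}

\bibitem{AGVY} M.~Aka, A.~Gorodnik, P.~Vishe and Y.~Yifrach, The fully inhomogeneous $p$-adic Littlewood conjecture, arXiv:2609.26137 (2026).

\bibitem{BBEK} D.~Badziahin, Y.~Bugeaud, M.~Einsiedler and D.~Kleinbock, On the complexity of a putative counterexample to the $p$-adic Littlewood conjecture, \emph{Compos. Math.} 151 (2015), 1647--1662.

\bibitem{Blackman} J.~Blackman, Infinite loops and the $p$-adic Littlewood conjecture, Part I, arXiv:2101.05112 (2021).

\bibitem{Bugeaud} Y.~Bugeaud, Around the Littlewood conjecture in Diophantine approximation, \emph{Publ. Math. Besan\c{c}on Alg\`ebre Th\'eorie Nr.} 2014/1, 5--18.

\bibitem{BDM} Y.~Bugeaud, M.~Drmota and B.~de Mathan, On a mixed Littlewood conjecture in Diophantine approximation, \emph{Acta Arith.} 128 (2007), 107--124.

\bibitem{Cas57} J.~W.~S.~Cassels, \emph{An Introduction to Diophantine Approximation}, Cambridge University Press, 1957.

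\bibitem{Cas59} J.~W.~S.~Cassels, \emph{An Introduction to the Geometry of Numbers}, Springer, 1959.

\bibitem{CJ} S.~Chow and O.~Jones, A note on the $p$-adic inhomogeneous Littlewood conjecture, arXiv:2610.15809 (2026).

\bibitem{Cigler} J.~Cigler, A curious class of Hankel determinants, preprint (2018).

\bibitem{EKL} M.~Einsiedler, A.~Katok and E.~Lindenstrauss, Invariant measures and the set of exceptions to Littlewood's conjecture, \emph{Ann. of Math.} 164 (2006), 513--560.

\bibitem{EK} M.~Einsiedler and D.~Kleinbock, Measure rigidity and $p$-adic Littlewood-type problems, \emph{Compos. Math.} 143 (2007), 689--702.

\bibitem{FM} S.~Ferenczi and C.~Mauduit, Transcendence of numbers with a low complexity expansion, \emph{J. Number Theory} 67 (1997), 146--161.

\bibitem{Furstenberg} H.~Furstenberg, Disjointness in ergodic theory, minimal sets, and a problem in Diophantine approximation, \emph{Math. Systems Theory} 1 (1967), 1--49.

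\bibitem{dMT} B.~de Mathan and O.~Teuli\'e, Probl\`emes diophantiens simultan\'es, \emph{Monatsh. Math.} 143 (2004), 229--245.

\bibitem{MF} M.~Mend\`es France, Sur les fractions continues limit\'ees, \emph{Acta Arith.} 23 (1973), 207--215.

\bibitem{Mosh} N.~Moshchevitin, Disproof of the inhomogeneous version of Littlewood conjecture, arXiv:2612.15829 (2026).

\bibitem{vdPS} A.~J.~van der Poorten and J.~Shallit, Folded continued fractions, \emph{J. Number Theory} 40 (1992), 237--250.

\bibitem{Shallit} J.~Shallit, Simple continued fractions for some irrational numbers, \emph{J. Number Theory} 11 (1979), 209--217.

\bibitem{Shapira} U.~Shapira, A solution to a problem of Cassels and Diophantine properties of cubic numbers, \emph{Ann. of Math.} 173 (2011), 543--557.

\bibitem{Sos} V.~T.~S\'os, On the distribution mod 1 of the sequence $n\alpha$, \emph{Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math.} 1 (1958), 127--134.

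\end{thebibliography}

\end{document}
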